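\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ex}{\mathbb E}

\title{Assignment with upgrades: matroids, many budgets,\\ and almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armbruster, Rohwedder, Weltge, Wiese, and Zhang proved that the natural LP for the multiplicative assignment problem with upgrades always has an integral optimal vertex, although its polytope is not integral, and that such a vertex can be found in polynomial time. We strengthen both halves of this theorem.

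First, we prove it under three simultaneous generalizations. The upgraded and the regular costs may be two unrelated product matrices, or any two monotone anti-Monge matrices, each with its own order of rows and columns. Suppliers and customers may be subject to arbitrary matroid constraints. Finally, the single upgrade budget may be replaced by a family of quadratically many budgets. The reason for integrality is a totally unimodular system in the prefix sums of the LP variables.

Second, we solve the original problem with $n$ suppliers in deterministic time $n^{1+o(1)}\log^2U$ for integer data bounded by $U$, and in strongly polynomial time $O(n^2\log^4n)$. The previous strongly polynomial algorithm takes time $O(n^4)$.
\end{abstract}

\section{Introduction}

Suppose that $n$ customers $J$ are to be served by $n$ suppliers $I$, one customer per supplier. Customer $j$ orders $d_j\ge0$ units. Supplier $i$ charges $c_i$ per unit, or only $b_i\in[0,c_i]$ if we \emph{upgrade} it, and we can afford $k$ upgrades. Choosing the upgrades and the assignment at minimum total cost is the \emph{multiplicative assignment problem with upgrades} of Armbruster, Rohwedder, Weltge, Wiese, and Zhang~\cite{ARWWZ}. We call it the \emph{original problem}. It includes minimizing the total completion time on uniformly related machines when $k$ jobs may be shortened.

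Join each pair $(i,j)$ by a \emph{red} edge of cost $b_id_j$ and a \emph{blue} edge of cost $c_id_j$. The task is then to find a cheapest perfect matching with at most $k$ red edges. For arbitrary edge costs encoded in binary, no polynomial-time algorithm is known for this, and the bound on the red edges destroys the integrality of the matching polytope. The main theorem of~\cite{ARWWZ} says that for the costs above some optimal vertex is nevertheless integral, and that it can be computed in polynomial time.

The proof in~\cite{ARWWZ} treats the suppliers as intervals $[b_i,c_i]$ and repeatedly rebalances the two matchings that make up a fractional vertex. It uses that both colors share the same demands, and that only one constraint is added to the matching polytope. The same paper shows that integrality can fail if edges are missing, if there are two budgets, or if customers can be upgraded too. Its combinatorial algorithm solves up to $n$ weighted matching problems, which amounts to time $O(n^4)$ with the Hungarian method. Even with faster matching algorithms, writing down the graph takes time $\Omega(n^2)$, whereas the input consists of $O(n)$ numbers.

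\subsection{Our contribution}

Our first result, Theorem~\ref{thm:main}, is that an integral optimal vertex exists, and can be computed in strongly polynomial time, when all of the following are allowed at once.
\begin{itemize}
\item \emph{Unrelated costs.} Red edges may cost $b_ia_j$ and blue edges $c_id_j$, for four arbitrary non-negative vectors $a,b,c,d$. More generally, each color may have any monotone anti-Monge cost matrix, and the two colors may order the suppliers and the customers differently.
\item \emph{Matroids.} The suppliers that are used, together with their colors, must form a basis of a given matroid, and likewise for the customers.
\item \emph{Many budgets.} Every lower right corner of either cost matrix may have its own bound on the number of chosen edges. In the original problem, only the whole red matrix has one.
\end{itemize}
In particular, each of the three extensions refuted in~\cite{ARWWZ} has a natural variant for which integrality holds, see Section~\ref{sec:ext}. We do not settle the complexity of the unrestricted extensions.

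The key idea is to forget the edges of a solution and keep only its \emph{profile}, which records how much of each prefix of suppliers and each suffix of customers is used in each color. Since costs are monotone, it never hurts to use earlier nodes than a profile prescribes. By Rado's theorem, this freedom reduces the exponentially many rank inequalities to those for the union of one red and one blue prefix. After a change of sign, every remaining inequality bounds a difference of two variables. Hence the profile can be rounded without loss.

Our second result, Theorem~\ref{thm:fast}, is that the original problem can be solved in almost-linear time $n^{1+o(1)}\log^2U$, and in strongly polynomial time $O(n^2\log^4n)$. The obstacle is that profiles are described by $\Theta(n^2)$ inequalities. We replace them by $O(n\log n)$ inequalities, obtained from a run of merge sort that turns the order by $c_i$ into the order by $b_i$.

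Finally, we show that both assumptions on the costs are needed. Without monotonicity, or without the anti-Monge inequality, integrality fails and the problem contains minimum-weight exact bipartite matching.

\subsection{Other related work}

\noindent{\bf Exact Matching.}
Whether a graph has a perfect matching with exactly $k$ red edges can be decided in randomized polynomial time~\cite{MVV}, and a recent preprint of Du~\cite{Du} announces a deterministic algorithm for bipartite graphs. As far as we know, the minimum-weight version with binary weights, discussed in~\cite{ElM}, remains open. Monge conditions were used for another relative of exact matching, the recoverable robust assignment problem, in~\cite{FHLW}.

\medskip\noindent{\bf Upgrades in Matroids and Scheduling.}
Gabow and Tarjan~\cite{GT} compute a minimum-weight matroid basis with a given number of red elements. Ma et al.~\cite{Ma} show that greedy upgrading is optimal for minimum-weight bases, also with several agents. In both works all elements of a basis count equally, which corresponds to equal demands. With unequal demands, greedy upgrading fails~\cite{ARWWZ}. Scheduling with a budget of upgrades was studied earlier by Damerius et al.~\cite{DKLXZ}.

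\medskip\noindent{\bf Techniques.}
The decomposition of monotone anti-Monge matrices into corners is from Burkard et al.~\cite{BCRW}, and rounding with one common random threshold is standard, see e.g.~\cite{BTV}. The formula for the cost in Lemma~\ref{lem:layers} is implicit in the proof of the redistribution lemma of~\cite{ARWWZ}. Our use of merge sort is in the spirit of Goemans' formulation of the permutahedron by sorting networks~\cite{Goemans}, and the way we compose its steps is a case of the distance product of unit-Monge matrices~\cite{Tiskin}. Section~\ref{sec:halving} follows the general pattern of iterative refinement~\cite{AKPS}.

\section{Basic definitions and LP-formulation}

We write $\xi^+=\max\{\xi,0\}$ and $x(F)=\sum_{e\in F}x_e$.

\paragraph{Assignments.}
We are given four disjoint, linearly ordered sets: red suppliers $R$, blue suppliers $B$, red customers $R'$, and blue customers $B'$. We denote the first $s$ elements of $R$ by $R_s$, and similarly for the other three sets. The edge set is $E=(R\times R')\cup(B\times B')$, and $\delta(S)$ is the set of edges with an endpoint in $S$. We are also given independence oracles for a matroid $\cM$ on $R\cup B$ and a matroid $\cM'$ on $R'\cup B'$. Both have rank $n$, and their rank functions are $\rho$ and $\rho'$. An \emph{assignment} is a matching $M\subseteq E$ whose endpoints form a basis of $\cM$ and a basis of $\cM'$.

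An instance is \emph{plain} if $R,B$ are two copies of an $n$-element set $I$, the sets $R',B'$ are two copies of an $n$-element set $J$, and the matroids allow one copy of each element. The two copies may be ordered differently. The assignments of a plain instance are the red-blue perfect matchings from the introduction.

\paragraph{Costs and budgets.}
The edge costs $\gamma$ form a red and a blue matrix, whose rows and columns are arranged in the given orders. We require both to be of the following kind.

\begin{definition}\label{def:monge}
A matrix $(\gamma_{i,j})$ is \emph{monotone anti-Monge} if its entries are non-negative, its rows and columns are non-decreasing, and $\gamma_{i,j}+\gamma_{i+1,j+1}\ge\gamma_{i+1,j}+\gamma_{i,j+1}$ for all $i,j$. It is \emph{strict} if all these inequalities, including non-negativity, are strict.
\end{definition}

For example, a product matrix $(b_ia_j)$ with non-negative, sorted factors is monotone anti-Monge, because $(b_{i+1}-b_i)(a_{j+1}-a_j)\ge0$.

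The \emph{red corner} at $(s,t)$ is the edge set $(R\setminus R_s)\times(R'\setminus R'_t)$, where $0\le s<|R|$ and $0\le t<|R'|$. \emph{Blue corners} are defined in the same way, and $\cQ$ is the set of all corners. Each $Q\in\cQ$ has a \emph{budget} $k_Q\in\{0,\dots,n\}$, where $k_Q=n$ is no restriction. We seek a cheapest assignment $M$ with $|M\cap Q|\le k_Q$ for all $Q$. We can demand exactly $k$ red edges by giving budget $k$ to $R\times R'$ and budget $n-k$ to $B\times B'$.

\begin{lemma}[\cite{BCRW}]\label{lem:corners}
There are weights $w_Q\ge0$ with $\gamma^{\top}x=\sum_{Q\in\cQ}w_Q\,x(Q)$ for all $x\in\mathbb R^E$. If both matrices are strict, all weights are positive.
\end{lemma}
\begin{proof}
Fix a color and set $\gamma_{0,j}=\gamma_{i,0}=0$. Give the corner at $(s,t)$ the weight $\gamma_{s+1,t+1}-\gamma_{s,t+1}-\gamma_{s+1,t}+\gamma_{s,t}$. Its sign is as claimed by Definition~\ref{def:monge}. The edge $(i,j)$ lies in the corners with $s<i$ and $t<j$, and their weights telescope to $\gamma_{i,j}$.
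\end{proof}

\paragraph{Linear program.}
We study the relaxation
\begin{alignat}{2}
\min\quad\gamma^{\top}x& &&\notag\\
\text{s.t.}\quad x(\delta(S))&\le\rho(S)&\qquad&\forall S\subseteq R\cup B\label{lp:sup}\\
x(\delta(S))&\le\rho'(S)&&\forall S\subseteq R'\cup B'\label{lp:cus}\\
x(E)&=n&&\label{lp:total}\\
x(Q)&\le k_Q&&\forall Q\in\cQ\label{lp:budget}\\
x&\ge0.&&\notag
\end{alignat}
Let $P(k)$ be its feasible region, and let $P$ be the region without~\eqref{lp:budget}. The integral points of $P$ are the characteristic vectors $\chi(M)$ of assignments. As $P\subseteq[0,1]^E$, every integral point of $P(k)$ is a vertex. For plain instances, $P$ is the perfect matching polytope, so for the original problem we recover the LP of~\cite{ARWWZ}.

\paragraph{Difference programs.}
A \emph{difference program} has integer variables $z_1,\dots,z_N$ and the constant $z_0=0$. Its constraints have the form $z_p-z_q\le\beta$ with $\beta\in\mathbb Z$, so the constraint matrix is totally unimodular. It minimizes a sum of \emph{terms} $f(z_p-z_q)$, where each $f\colon\mathbb Z\to\mathbb Q$ is non-decreasing and convex and can be evaluated in constant time. We use the following special case of a result of Ahuja, Hochbaum, and Orlin.

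\begin{theorem}[\cite{AHO}]\label{thm:aho}
A feasible difference program with $N$ variables and $m\ge N$ constraints and terms, whose constraints imply $|z_p|\le n$ for all $p$, can be solved in strongly polynomial time $O(Nm\log(2+N^2/m)\log(Nn))$.
\end{theorem}

Feasibility can be tested in time $O(Nm)$ by the Bellman--Ford algorithm. All running times in this paper count arithmetic operations at unit cost.

\section{Integral optimal vertices}

In this section we prove our main theorem.

\begin{theorem}\label{thm:main}
Suppose that the red and the blue cost matrix are monotone anti-Monge. For all matroids $\cM,\cM'$ and all budgets with $P(k)\neq\emptyset$, some optimal vertex of $P(k)$ is integral. We can find such a vertex, or detect that $P(k)=\emptyset$, in strongly polynomial time. For plain instances the running time is $O(n^3\log n)$.
\end{theorem}

The same argument shows when no fractional vertex is optimal.

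\begin{theorem}\label{thm:all}
If both matrices are strict, then all optimal vertices of $P(k)$ are integral.
\end{theorem}

For the original problem with positive data, Theorem~\ref{thm:all} only asks that none of the three vectors $b,c,d$ has a repeated entry. For such data it therefore also extends the second theorem of~\cite{ARWWZ}.

Both theorems rest on the next lemma, which does not involve the costs. We prove it in Section~\ref{sec:rounding}, and we give the algorithm in Section~\ref{sec:compute}.

\begin{lemma}[Rounding lemma]\label{lem:rounding}
For every $x\in P$ there is a random assignment $M$ such that, for every corner $Q$,
\[
|M\cap Q|\le\lceil x(Q)\rceil\ \text{ always}\qquad\text{and}\qquad\Ex\,|M\cap Q|\le x(Q).
\]
\end{lemma}

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:main} and of Theorem~\ref{thm:all}, assuming Lemma~\ref{lem:rounding}]
Apply the lemma to an optimal vertex $x$ of $P(k)$. The budgets are integers, so $\chi(M)\in P(k)$ for every outcome. The point $\bar x=\Ex\,\chi(M)$ satisfies $\bar x(Q)\le x(Q)$ for all $Q$, and hence $\gamma^{\top}\bar x\le\gamma^{\top}x$ by Lemma~\ref{lem:corners}. Thus some outcome $\chi(M)$ is an optimal vertex.

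If all weights $w_Q$ are positive, the optimality of $x$ forces $\bar x(Q)=x(Q)$ for all $Q$. A vector is determined by its sums over corners, by inclusion and exclusion. So $x=\bar x$ is a convex combination of integral points of $P(k)$. Being a vertex, it is one of them.
\end{proof}

\subsection{Proof of the rounding lemma}\label{sec:rounding}

We pass from $x$ to its profile, round the profile, and then return to an assignment. In the following definition, $\kappa$ stands for the number of red edges. The vectors $u,v$ count the red and blue suppliers in prefixes, and $u',v'$ count the red and blue customers in suffixes.

\begin{definition}
A \emph{profile} is a real vector $z=(\kappa,u,v,u',v')$ satisfying
\begin{gather}
0=u_0\le u_1\le\dots\le u_{|R|}=\kappa,\qquad 0=v_0\le v_1\le\dots\le v_{|B|}=n-\kappa,\label{pr:a}\\
\kappa=u'_0\ge u'_1\ge\dots\ge u'_{|R'|}=0,\qquad n-\kappa=v'_0\ge v'_1\ge\dots\ge v'_{|B'|}=0,\label{pr:b}\\
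u_s+v_t\le\rho(R_s\cup B_t)\quad\text{for all }s,t,\label{pr:c}\\
u'_s+v'_t\ge n-\rho'(R'_s\cup B'_t)\quad\text{for all }s,t.\label{pr:d}
\end{gather}
The \emph{excess} $\ex_Q(z)$ of the corner $Q$ at $(s,t)$ is $u'_t-u_s$ if $Q$ is red, and $v'_t-v_s$ if $Q$ is blue.
\end{definition}

\begin{lemma}\label{lem:project}
For every $x\in P$ there is a profile $z$ with $\ex_Q(z)^+\le x(Q)$ for all $Q$. If $x$ is integral, then so is $z$.
\end{lemma}
\begin{proof}
Put $\kappa=x(R\times R')$ and
\[
u_s=x(\delta(R_s)),\quad v_s=x(\delta(B_s)),\quad u'_t=x(\delta(R'\setminus R'_t)),\quad v'_t=x(\delta(B'\setminus B'_t)).
\]
Conditions~\eqref{pr:a}--\eqref{pr:d} follow from~\eqref{lp:sup}--\eqref{lp:total} and $x\ge0$. Let $Q$ be the red corner at $(s,t)$. Every edge of $\delta(R'\setminus R'_t)$ lies in $Q$ or in $\delta(R_s)$, so $u'_t\le x(Q)+u_s$. Blue corners are analogous.
\end{proof}

An integral profile need not come from an assignment in this way. However, there is always an assignment that is at least as good.

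\begin{lemma}\label{lem:lift}
For every integral profile $z$ there is an assignment $M$ with $|M\cap Q|\le\ex_Q(z)^+$ for all $Q$.
\end{lemma}
\begin{proof}
We first find a basis $Z$ of $\cM$ with
\begin{equation}\label{eq:basis}
|Z\cap R_s|\ge u_s\quad\text{and}\quad|Z\cap B_t|\ge v_t\qquad\text{for all }s,t.
\end{equation}
Rado's theorem~\cite{Rado} states that a finite family of sets in a matroid has an independent system of distinct representatives if and only if, for every $r$, the union of any $r$ members has rank at least $r$. Take $u_s-u_{s-1}$ copies of $R_s$ for each $s\ge1$, and $v_t-v_{t-1}$ copies of $B_t$ for each $t\ge1$. This family has $n$ members. Given a subfamily, let $R_s$ and $B_t$ be its largest red and blue members, using index $0$ if there is none. Its union is $R_s\cup B_t$, and it has at most $u_s+v_t$ members. So~\eqref{pr:c} implies Rado's condition. The representatives form a basis $Z$, which satisfies~\eqref{eq:basis} because $u_s$ members lie inside $R_s$ and $v_t$ members lie inside $B_t$. In particular, $Z$ has at least $\kappa$ red and at least $n-\kappa$ blue elements, and hence exactly these numbers.

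By~\eqref{pr:b} and~\eqref{pr:d}, the numbers $\kappa-u'_s$ and $n-\kappa-v'_t$ satisfy the analogues of~\eqref{pr:a} and~\eqref{pr:c} for $\cM'$. The same argument thus gives a basis $Z'$ of $\cM'$ with exactly $\kappa$ red elements and
\[
|Z'\cap(R'\setminus R'_t)|\le u'_t\quad\text{and}\quad|Z'\cap(B'\setminus B'_t)|\le v'_t\qquad\text{for all }t.
\]

Within each color, match the elements of $Z$ in increasing order to those of $Z'$ in decreasing order, and call the result $M$. Let $Q$ be the red corner at $(s,t)$. The $r\le u'_t$ customers in $Z'\cap(R'\setminus R'_t)$ are matched to the first $r$ suppliers of $Z\cap R$. By~\eqref{eq:basis}, at most $(r-u_s)^+$ of these suppliers lie outside $R_s$. Hence $|M\cap Q|\le(u'_t-u_s)^+$. Blue corners are analogous.
\end{proof}

It remains to round. We use the coordinates
\begin{equation}\label{eq:signs}
(z_1,\dots,z_N)=(\kappa,\,u,\,u',\,-v,\,-v')
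\end{equation}
together with $z_0=0$. In these coordinates, \eqref{pr:a}--\eqref{pr:d} is a system of constraints $z_p-z_q\le\beta$ with $\beta\in\mathbb Z$, and every excess has the form $z_p-z_q$.

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $z$ be the profile from Lemma~\ref{lem:project}, in the coordinates~\eqref{eq:signs}. Draw $\theta\in[0,1)$ uniformly and put $\hat z_p=\lfloor z_p+\theta\rfloor$ for all $p$. Then $\hat z_0=0$ and $\Ex\,\hat z_p=z_p$. All errors $\hat z_p-z_p$ lie in $(\theta-1,\theta]$, so
\[
\hat z_p-\hat z_q\in\{\lfloor z_p-z_q\rfloor,\lceil z_p-z_q\rceil\}\qquad\text{for all }p,q.
\]
Therefore $\hat z$ is an integral profile, and $\ex_Q(\hat z)^+\le\lceil\ex_Q(z)\rceil^+\le\lceil x(Q)\rceil$. The function $\xi\mapsto\xi^+$ is linear between consecutive integers, so also $\Ex[\ex_Q(\hat z)^+]=\ex_Q(z)^+\le x(Q)$. Now apply Lemma~\ref{lem:lift} to $\hat z$.
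\end{proof}

\subsection{Computing an optimal vertex}\label{sec:compute}

By Lemmas~\ref{lem:corners}, \ref{lem:project}, and~\ref{lem:lift}, the minimum cost of an assignment within the budgets equals
\[
\min\Big\{\sum\nolimits_{Q\in\cQ}w_Q\ex_Q(z)^+\;:\;z\text{ is an integral profile with }\ex_Q(z)\le k_Q\text{ for all }Q\Big\}.
\]
In the coordinates~\eqref{eq:signs} this is a difference program. It has $N=O(|R|+|B|+|R'|+|B'|)$ variables with values in $[-n,n]$, and $O(N^2)$ constraints and terms. If it is infeasible, then $P(k)$ has no integral point and is therefore empty. Otherwise we solve it by Theorem~\ref{thm:aho} and apply Lemma~\ref{lem:lift} to the minimizer. The basis $Z$ in that lemma is a common basis of $\cM$ and a transversal matroid, so it can be found by matroid intersection~\cite[Chapter~41]{Schrijver}, and the same holds for $Z'$. The whole algorithm is strongly polynomial.

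For plain instances, Theorem~\ref{thm:aho} gives time $O(n^3\log n)$, and matroid intersection is not needed. Regard $R_s$ and $B_t$ as subsets of $I$ and put $y_t=t-v_t$. Then~\eqref{pr:c} becomes
\begin{equation}\label{eq:plain}
u_s\le y_t+|R_s\setminus B_t|\qquad\text{for all }0\le s,t\le n.
\end{equation}
We obtain $Z$ by taking the red copies of the following set $X$ and the blue copies of $I\setminus X$.

\begin{lemma}\label{lem:greedy}
Let $0=u_0\le\dots\le u_n$ and $y_0,\dots,y_n$ be integers with $y_0=0$ that satisfy~\eqref{eq:plain}. In time $O(n\log n)$ we can find $X\subseteq I$ such that $|X|=u_n$, $|X\cap R_s|\ge u_s$ for all $s$, and $|X\cap B_t|\le y_t$ for all $t$.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$. In step $s=1,\dots,n$, add the $u_s-u_{s-1}$ elements of $R_s\setminus X$ that come last in the blue order, using a heap. There are enough elements, since~\eqref{eq:plain} with $t=0$ gives $u_s\le s$. After step $s$ we have $X\subseteq R_s$ and $|X|=u_s$, which proves the first two properties.

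Fix $t$. If no element of $B_t$ is ever added, we use that $y_t\ge0$ by~\eqref{eq:plain} with $s=0$. Otherwise let $s$ be the last step that adds one. After this step $X$ contains all of $R_s\setminus B_t$, because these elements have priority. So $|X\cap B_t|=u_s-|R_s\setminus B_t|\le y_t$.
\end{proof}

The basis $Z'$ is found in the same way. This completes the proof of Theorem~\ref{thm:main}.

\section{Almost-linear time algorithm}\label{sec:fast}

We now return to the original problem.

\begin{theorem}\label{thm:fast}
The multiplicative assignment problem with upgrades with $n$ suppliers can be solved
\begin{itemize}
\item[a)] in strongly polynomial time $O(n^2\log^4n)$, and
\item[b)] in deterministic time $n^{1+o(1)}\log^2U$ if all $b_i,c_i,d_j$ are integers in $[0,U]$, where $U\ge2$.
\end{itemize}
\end{theorem}

We assume $n\ge2$ and $0\le k\le n$. If there are fewer than $n$ customers, we add customers of demand zero. Since $b_i\le c_i$, we may upgrade exactly $k$ suppliers. The red order sorts $I$ by $b_i$ and the blue order sorts $I$ by $c_i$, both increasingly with ties broken arbitrarily. As above, $R_s,B_t\subseteq I$ are their prefixes.

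Let $\cost(X)$ be the cost of the best assignment that upgrades $X$. By the rearrangement inequality, we obtain such an assignment by matching decreasing unit costs to increasing demands, so it suffices to find $X$. We do this with a difference program of size $O(n\log n)$.

\subsection{A sparse difference program}

We first shrink the objective. For $0\le r\le n$, let $\varphi(r)$ be the sum of the $r$ smallest demands. Put $\varphi(r)=0$ for $r<0$ and $\varphi(r)=\varphi(n)+(r-n)\max_jd_j$ for $r>n$. Then $\varphi$ is non-decreasing and convex on $\mathbb Z$. Let $0=\tau_0<\dots<\tau_L$ be the distinct values among $0$ and all $b_i,c_i$, so $L\le2n$. With $s_\ell=|\{i:b_i\le\tau_\ell\}|$ and $t_\ell=|\{i:c_i\le\tau_\ell\}|$, define
\[
F(u,y)=\sum_{\ell=0}^{L-1}(\tau_{\ell+1}-\tau_\ell)\,\varphi(n-t_\ell+y_{t_\ell}-u_{s_\ell}).
\]

\begin{lemma}\label{lem:layers}
If $u_s=|X\cap R_s|$ and $y_t=|X\cap B_t|$ for all $s,t$, then $\cost(X)=F(u,y)$.
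\end{lemma}
\begin{proof}
The unit cost of a supplier is the sum of $\tau_{\ell+1}-\tau_\ell$ over all $\ell$ for which it exceeds $\tau_\ell$. After upgrading $X$, exactly $u_{s_\ell}+(t_\ell-y_{t_\ell})$ suppliers have unit cost at most $\tau_\ell$. The other suppliers receive the smallest demands, which sum to $\varphi(n-t_\ell+y_{t_\ell}-u_{s_\ell})$.
\end{proof}

Next, we replace the $\Theta(n^2)$ constraints~\eqref{eq:plain}. Let $H=\lceil\log_2n\rceil$. For $h=0,\dots,H$, we define \emph{order $h$} on $I$ as follows: cut the blue order into consecutive blocks of length $2^h$, the last one possibly shorter, and sort each block by the red order. Order $0$ is the blue order and order $H$ is the red order. Let $S^h_s$ be the set of the first $s$ suppliers in order $h$. We need two properties.
\begin{enumerate}
\item[(i)] Two suppliers change their relative order at most once as $h$ grows. Indeed, they are in blue order until they share a block, and in red order from then on.
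\item[(ii)] For $h\ge1$ and each $s$, there are $\alpha\le\mu\le\omega$ in $\{0,\dots,n\}$ such that $S^h_s$ occupies the positions $\{1,\dots,\alpha\}\cup\{\mu+1,\dots,\omega\}$ of order $h-1$. Indeed, $S^h_s$ consists of some complete blocks and a prefix of the next block. That block is merged from at most two consecutive sorted blocks of order $h-1$, and the prefix takes a prefix of each.
\end{enumerate}
Merge sort computes all the numbers $\alpha=\alpha(h,s)$, $\mu$, and $\omega=\omega(h,s)$ in time $O(n\log n)$.

We introduce a variable $z^h_s$ that stands for $|X\cap S^h_s|$. The \emph{sparse program} minimizes $F(z):=F(z^H,z^0)$ over the integer solutions of
\begin{alignat}{2}
&z^h_0=0,\quad z^h_n=k,\quad0\le z^h_s-z^h_{s-1}\le1&\qquad&\text{for }0\le h\le H,\ 1\le s\le n,\label{sp:a}\\
&z^h_s\le z^{h-1}_t+|S^h_s\setminus S^{h-1}_t|&&\text{for }1\le h\le H,\ 0\le s\le n,\ t\in\{\alpha(h,s),\omega(h,s)\}.\label{sp:b}
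\end{alignat}
The constant in~\eqref{sp:b} is $s-\alpha$ for $t=\alpha$, and $0$ for $t=\omega$. This is a difference program with $O(n\log n)$ variables, constraints, and terms.

\begin{lemma}[Sparsification lemma]\label{lem:sparse}
If $z$ satisfies~\eqref{sp:a} and~\eqref{sp:b}, then $u=z^H$ and $y=z^0$ satisfy~\eqref{eq:plain}.
\end{lemma}
\begin{proof}
We first show that the inequality in~\eqref{sp:b} holds for all $t$. Fix $h$ and $s$, and let $g(t)$ be its right-hand side. By~\eqref{sp:a}, we have $g(t)\le g(t-1)$ if the $t$-th supplier of order $h-1$ lies in $S^h_s$, and $g(t)\ge g(t-1)$ otherwise. By~(ii), $g$ is thus non-increasing on $[0,\alpha]$ and $[\mu,\omega]$, and non-decreasing on $[\alpha,\mu]$ and $[\omega,n]$. Its minimum is attained at $\alpha$ or $\omega$, as required.

We now prove by induction on $h$ that
\[
z^h_s\le z^0_t+|S^h_s\setminus S^0_t|\qquad\text{for all }s,t.
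\]
The case $h=H$ is the lemma. For $h=0$ the claim reads $z^0_s\le z^0_t+(s-t)^+$, which follows from~\eqref{sp:a}. Let $h\ge1$, and put $A=S^0_t$ and $C=S^h_s$. Each element of $A\cap C$ precedes each element outside $A\cup C$ in both order $0$ and order $h$. By~(i), it does so in order $h-1$ as well. Hence some prefix $D=S^{h-1}_r$ satisfies $A\cap C\subseteq D\subseteq A\cup C$. The sets $C\setminus D$ and $D\setminus A$ then partition $C\setminus A$. By the first paragraph and the induction hypothesis,
\[
z^h_s\le z^{h-1}_r+|C\setminus D|\le z^0_t+|D\setminus A|+|C\setminus D|=z^0_t+|C\setminus A|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sparse}
Given an optimal solution of the sparse program, we can compute an optimal set of upgrades in time $O(n\log n)$.
\end{corollary}
\begin{proof}
Every $X$ with $|X|=k$ yields the feasible solution $z^h_s=|X\cap S^h_s|$, which has value $\cost(X)$ by Lemma~\ref{lem:layers}. Conversely, let $z$ be a feasible solution. Lemmas~\ref{lem:sparse} and~\ref{lem:greedy} give a set $X$ of size $k$ with $|X\cap R_s|\ge z^H_s$ and $|X\cap B_t|\le z^0_t$ for all $s,t$. Since $\varphi$ is non-decreasing, $\cost(X)\le F(z)$.
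\end{proof}

Theorem~\ref{thm:aho} with $N,m=O(n\log n)$ now proves Theorem~\ref{thm:fast}a).

\subsection{Solving the sparse program by minimum-cost flows}\label{sec:halving}

For part b) we use two deterministic algorithms for digraphs with $m$ arcs, integer capacities at most $\Lambda$, and integer costs of absolute value at most $C$, where $\Lambda,C\ge2$. A minimum-cost circulation can be computed in time $m^{1+o(1)}\log\Lambda\log C$~\cite[Theorem~1.1]{flow}. If there is no negative cycle, single-source distances can be computed in time $O(m\log^8m\log(mC))$~\cite[Theorem~1.1]{HJS}. We apply them through the usual duality between flows and potentials.

\begin{lemma}\label{lem:dual}
Let $G(z)=\sum_{e=1}^m\lambda_e(z_{p_e}-z_{q_e}-\beta_e)^+$ with integers $0\le\lambda_e\le\Lambda$ and $|\beta_e|\le C$. In time $m^{1+o(1)}\log\Lambda\log C$ we can find an integral vector with $z_0=0$ that minimizes $G$ over all real vectors.
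\end{lemma}
\begin{proof}
For each $e$, create an arc from $q_e$ to $p_e$ with capacity $\lambda_e$ and cost $\beta_e$. Let $g$ be a minimum-cost circulation. For every real $z$,
\[
G(z)\ge\sum\nolimits_eg_e(z_{p_e}-z_{q_e}-\beta_e)=-\sum\nolimits_eg_e\beta_e.
\]
The residual graph of $g$ has no negative cycle. Add a source with arcs of cost zero to all nodes, and let $z$ be the integral vector of distances from it. Then $z_{p_e}-z_{q_e}\le\beta_e$ if $g_e<\lambda_e$, and $z_{p_e}-z_{q_e}\ge\beta_e$ if $g_e>0$. So the inequality above is tight in every summand. Finally, subtract $z_0$ from all coordinates.
\end{proof}

We cannot afford to write $F$ in this form, as each of its terms may have $\Theta(n)$ breakpoints. Instead we keep $O(\log n)$ breakpoints per term around the current solution, which suffices to halve the error. Let $z^*$ be an optimal solution of the sparse program.

\begin{lemma}\label{lem:halving}
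Given a feasible solution $z$ of the sparse program, in time $n^{1+o(1)}\log U$ we can compute a feasible solution $\hat z$ with $F(\hat z)-F(z^*)\le\frac12(F(z)-F(z^*))$.
\end{lemma}
\begin{proof}
Let $K$ be the smallest power of two with $K\ge2n$. For each term $f(z_p-z_q)$ of $F$, let $\Delta$ be the current value of $z_p-z_q$. Let $\tilde f$ be the linear interpolation of $f$ at the points
\[
\Delta,\quad\Delta\pm1,\quad\Delta\pm2,\quad\Delta\pm4,\quad\dots,\quad\Delta\pm K.
\]
Its domain contains $[-n,n]$, and hence the value of $z_p-z_q$ at every real solution of~\eqref{sp:a}. The function $\tilde f$ is non-decreasing and convex, and $\tilde f\ge f$ at integers. Let $\tilde F$ be the sum of the interpolated terms.

The slopes of $K\tilde f$ are integers in $[0,KU^2]$. So, up to an additive constant, $K\tilde F$ has the form required in Lemma~\ref{lem:dual}, with $O(n\log n)$ summands and $|\beta_e|=O(n)$. Let $\Lambda_0\le n^{O(1)}U^2$ be the total value of these summands at $z$. For each constraint $z_p-z_q\le\beta$ of the sparse program, add the summand $(\Lambda_0+1)(z_p-z_q-\beta)^+$. Let $\hat z$ be the minimizer from Lemma~\ref{lem:dual}, which we obtain in time $n^{1+o(1)}\log U$. It is integral and has value at most $\Lambda_0$, so it violates no constraint. Hence it minimizes $\tilde F$ over all real solutions of~\eqref{sp:a} and~\eqref{sp:b}.

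We compare $\hat z$ with the real solution $(z+z^*)/2$. Consider one term, and let $\Delta+\xi$ be the value of its difference at $z^*$, so $|\xi|\le K$. If $\xi\ne0$, choose $\eta\in\{\pm1,\pm2,\pm4,\dots,\pm K\}$ with $1\le\xi/\eta<2$. By the convexity of $\tilde f$ and then of $f$,
\[
\tilde f(\Delta+\xi/2)-f(\Delta)\le\frac{\xi}{2\eta}\big(f(\Delta+\eta)-f(\Delta)\big)\le\frac12\big(f(\Delta+\xi)-f(\Delta)\big).
\]
For $\xi=0$ the two outer expressions are zero. Summing over all terms gives
\[
F(\hat z)\le\tilde F(\hat z)\le\tilde F\big(\tfrac12(z+z^*)\big)\le\tfrac12\big(F(z)+F(z^*)\big).\qedhere
\]
\end{proof}

Start with the solution given by any set of $k$ suppliers. Its value is at most $nU^2$, and all values of $F$ are non-negative integers. After $O(\log(nU))$ applications of Lemma~\ref{lem:halving} the solution is therefore optimal. Together with Corollary~\ref{cor:sparse}, this proves Theorem~\ref{thm:fast}b).

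\section{Applications and extensions}

We first give consequences for scheduling. We then revisit the extensions considered in~\cite{ARWWZ}, and finally show why our assumptions are needed.

\subsection{Scheduling with upgrades}

We are given $n$ jobs with processing times $c_i$, of which $k$ may be shortened to $b_i$, and we minimize the total completion time on $m$ uniformly related machines. We follow the reduction in~\cite{ARWWZ}. A job in the $r$-th last slot of a machine of speed $\sigma$ contributes $r/\sigma$ times its processing time. So the jobs are the suppliers, and the $n$ slots with the smallest coefficients are the customers. These slots can be selected with a heap. Theorem~\ref{thm:fast} thus solves the problem in time $O(m+n^2\log^4n)$. On identical machines the coefficients are the integers $\lceil j/m\rceil$ for $j=1,\dots,n$, so we also obtain time $n^{1+o(1)}\log^2U$ for integer processing times up to $U$.

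Theorem~\ref{thm:main} covers further variants. We may have to select the jobs as a basis of a matroid, for instance when building a spanning tree edge by edge. For this we replace each element by a red and a blue parallel copy. On a single machine, processing times may also be scaled by factors that depend on the position, with unrelated factors for upgraded and regular jobs. An example is a learning effect that applies only to regular jobs.

The upgrades may even have to be chosen before the data are known.

\begin{corollary}
Consider a list of scenarios with probabilities, each an instance of the original problem on the same suppliers. Suppose that one order of the suppliers sorts $b$ in all scenarios, and that a second order sorts $c$ in all scenarios. Then a set $X$ of $k$ suppliers that minimizes the expected value of $\cost(X)$ can be computed in strongly polynomial time.
\end{corollary}
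\begin{proof}
The constraints of the sparse program and the algorithm of Lemma~\ref{lem:greedy} depend only on $k$ and the two orders. So the proof of Corollary~\ref{cor:sparse} applies with the expectation of $F$ as the objective, and we use Theorem~\ref{thm:aho}.
\end{proof}

This applies, for example, if all upgrades speed up their jobs by the same random factor.

\subsection{Extensions that preserve integrality}\label{sec:ext}

Section~5.3 of~\cite{ARWWZ} gives counter-examples to integrality for three extensions of the original problem. By Theorem~\ref{thm:main}, integrality holds for the following variants of them.

\paragraph{Non-complete graphs.}
A budget of zero deletes a corner. So each customer may refuse unit costs above an individual limit, provided that customers with larger demand do not have larger limits. The refused edges then form a union of corners.

\paragraph{Several budgets.}
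Budgets for two disjoint groups of suppliers break integrality. In contrast, for all thresholds at once we may bound the number of upgraded suppliers whose $b_i$ exceeds the threshold. At the same time, for all thresholds, we may bound the number of customers above that demand who are served without an upgrade.

\paragraph{Upgrading customers.}
Upgrading suppliers and customers separately breaks integrality. Suppose instead that an upgrade applies to a matched pair, and changes both the unit cost from $c_i$ to $b_i$ and the demand from $d_j$ to $a_j$. This is a plain instance with the matrices $(b_ia_j)$ and $(c_id_j)$.

\subsection{Exact matching and counter-examples for integrality}

In \emph{minimum-weight exact bipartite matching} we are given a bipartite graph $G$ with $n$ nodes per side, red and blue edges, binary-encoded weights $w_e\ge0$, and a number $k$. We seek a lightest perfect matching with exactly $k$ red edges.

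\begin{proposition}
Suppose that either monotonicity or the anti-Monge inequality is removed from Definition~\ref{def:monge}. Then minimum-weight exact bipartite matching reduces in polynomial time to plain instances, and a non-empty $P(k)$ may have no integral optimal vertex.
\end{proposition}
\begin{proof}
Let $W=1+\sum_ew_e$, and recall that two budgets can prescribe the number of red edges.

Suppose the anti-Monge inequality is removed. Add all missing edges of both colors at cost $W$. Then add $W(i+j)$ to entry $(i,j)$ of both matrices. This makes them monotone, and it increases the cost of all points of $P$ by the same constant.

Suppose monotonicity is removed. Replace each blue edge of $G$ by a path of length three and each red edge by a path of length five. Color each path alternately, starting and ending with red. The perfect matchings of the new bipartite graph $G'$ correspond to those of $G$: a chosen edge contributes the red edges of its path, and any other edge contributes the blue ones. So $k$ red edges in $G$ correspond to $2n+k$ red edges in $G'$.

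For each color, every component of the subgraph of $G'$ in that color is a star or a single node. Number these components, and let $\nu(i)$ be the number of the component of node $i$. In this color, give the pair $(i,j)$ the cost $W(\nu(i)-\nu(j))^2$. This cost is zero on the edges of $G'$ in this color, and at least $W$ elsewhere. It satisfies the anti-Monge inequality if we sort suppliers by increasing $\nu$ and customers by decreasing $\nu$. Finally, for each edge $e$ of $G$, pick one interior supplier on its path and add $w_e$ to its row of the red matrix. This preserves the anti-Monge inequality. The assignments of cost below $W$ are now the perfect matchings of $G'$, and their costs equal the corresponding weights in $G$.

For the last claim, apply either reduction to a four-cycle with alternating colors, zero weights, and $k=1$. The average of the two perfect matchings is feasible for the LP, and it is cheaper than every feasible assignment.
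\end{proof}

Theorem~\ref{thm:main} also does not extend to three colors. The example with two groups of suppliers in~\cite[Section~5.3]{ARWWZ} has three product matrices if we use one color for the upgrades of each group, and let each supplier keep its regular cost in the color of the other group.

\end{document}
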